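# Leading Twist J/ψ Production by Rescattering at Finite Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\eta_c$ and $J/\psi$ production by a gluon that scatters any number of times off static centres, keeping the number of colours $N$ and the coherence length $\ell_c$ finite. When the target length $L$ is a fixed multiple of $\ell_c$, soft scatterings factorize to all orders, with a remainder that we bound, and $J/\psi$ production is higher twist. We prove that for $L\gg\ell_c$ it becomes leading twist. A single scattering at the scale of the quark mass creates an octet pair, which the target converts to a singlet with a mass independent factor. We obtain this factor in closed form in two limits. In both it tends to the colour evaporation value $1/N^2$ in a dense target. We also give the leading logarithmic $p_\perp$-broadening for any $L/\ell_c$. It contains a new term, whose coefficient for vector states grows as the fourth power of the mass.

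## 1 Introduction

A fast gluon can turn into a colour singlet $J/\psi$ without radiating if it scatters at least twice in the target. Hoyer and Peigné [1] analysed this process for static centres at asymptotic energy. They called a momentum transfer *hard* if it is distributed as $d^2k/k^2$ between the screening scale $\Lambda$ and the quarkonium mass $M=2m$, and *soft* if $k\sim\Lambda$.

They found that the $\eta_c$ needs one hard transfer and the $J/\psi$ two, which makes the latter a higher twist process. They showed that an additional soft scattering factorizes, and obtained a $p_\perp$-broadening proportional to $\mathcal L=\ln(M^2/\Lambda^2)$. They also suggested that their analysis holds when the energy is too low for the quark pair to form ahead of the target.

Double colour exchange had been considered in photoproduction [2], and has since been studied extensively in hadroproduction [3–7]. All orders of multiple scattering were summed in Refs. [3–5]. These calculations freeze the size of the pair, and again give a higher twist cross section. Finite coherence and formation lengths were included in Ref. [8] for the $\chi_2$, which needs only one colour transition. Broadening at short and at long coherence length is discussed in Ref. [9].

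For a gluon of energy $E$, the parameter that measures the departure from asymptotic energy is
$$X=\frac{L}{\ell_c}=\frac{M^2L}{2E}.\tag{1.1}$$
For $E=250$ GeV and $L=10$ fm it is about 1 for the $J/\psi$ and 9 for the $\Upsilon$. This leads to three questions.

- (i) Do soft scatterings factorize to all orders at finite $X$?
- (ii) Does $J/\psi$ production remain higher twist when $X\gg1$?
- (iii) How does the broadening depend on $X$?

We keep the target model of Ref. [1], and use the finite energy formalism developed for medium-induced radiation [10, 11]. The singlet–octet equations we need are of a known type [8, 12]. Our answers are as follows.

- (i) They do. For $M\to\infty$ at fixed $X$ the factorized cross section is independent of $X$, and its relative error is $O(\mathcal L/M^2)$.
- (ii) It does not. For $M\to\infty$ at fixed $L/E$ we prove, at finite $N$ and to all orders in the density $\rho$ of centres, that
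$$\frac{d\sigma_{J/\psi}}{dP^2}\to\frac{4\pi\alpha_s^3\,\rho V R_0^2}{M^3(M^2+P^2)^2}\;\overline Y_8 .\tag{1.2}$$
Here $P$ is the transverse momentum, $V$ the target volume and $R_0$ the radial wave function at the origin. The conversion factor $\overline Y_8$ is independent of $M$. The cross section thus scales as $R_0^2/M^5$, like that of the $\eta_c$.
- (iii) At finite $X$ the spectrum has a $1/P^4$ tail. This adds a second logarithm to the broadening, whose coefficient we calculate.

To our knowledge the results (ii) and (iii), and the all-order statement (i) at finite $X$, are new.

## 2 Multiple scattering at finite energy

### 2.1 Evolution equations

The centres are heavy quarks, distributed independently and uniformly in $0<t<L$. A gluon scatters at the rate $Nw(k)\,d^2k$ per unit length, where
$$w(k)=\frac{w_0}{(k^2+\Lambda^2)^2},\qquad w_0=\frac{2\alpha_s^2\rho}{N},\qquad \int_k\equiv\int d^2k\,w(k).\tag{2.1}$$
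All vectors are transverse.

A centre either exchanges one gluon with the amplitude and one with its conjugate, or exchanges a colourless pair of gluons with one of the two. The latter, virtual, terms ensure unitarity. Each scattering is eikonal, but the phases acquired between centres are kept. This amounts to taking $E\to\infty$ at fixed $L/E$ and $\rho L$ [10]. We work to lowest order in the $g\to Q\bar Q$ vertex.

As in Ref. [1], the quark velocity $v$ in the bound state is sent to zero first. The pair is then projected onto momentum fraction $z=1/2$ and relative momentum $p=0$. Scattering conserves $z$ and the helicities. At $z=1/2$ the light-cone wave function of a gluon with polarization vector $e$ (see, e.g., Ref. [8]) has a spin triplet and a spin singlet component, which evolve separately:
$$\psi(p)=\frac{m}{m^2+p^2}\quad(J/\psi),\qquad \psi(p)=\frac{e\cdot p}{m^2+p^2}\quad(\eta_c).\tag{2.2}$$
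Here $|e\cdot p|^2=p^2/2$, and the density of pairs is $\alpha_s|\psi|^2dz\,d^2p/4\pi^2$.

Let $g$ be the amplitude of the gluon and $\Psi(p)$ that of the pair. Between centres,
$$i\partial_t\Psi=\varepsilon(p)(\Psi-g\psi),\qquad \varepsilon(p)=\frac{2(m^2+p^2)}{E}.\tag{2.3}$$
We have dropped the kinetic energy of the centre of mass, which for a uniform target cancels between the amplitude and its conjugate. The on-shell part $\chi=\Psi-g\psi$ propagates freely. We describe the state by $(g,\chi)$, with Hamiltonian $h(g,\chi)=(0,\varepsilon\chi)$.

Consider a pair of size $r$ and colour matrix $Z$. The absorption of a gluon $(k,a)$ gives
$$e^{ik\cdot r/2}t^aZ-e^{-ik\cdot r/2}Zt^a=c_k[t^a,Z]+is_k\{t^a,Z\},\tag{2.4}$$
with $c_k=\cos(k\cdot r/2)$ and $s_k=\sin(k\cdot r/2)$. In momentum space these operators shift $p$ by $\pm k/2$. The projectile gluon is subject only to the commutator. The two terms therefore act on $(g,\chi)$ as
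$$C_k(g,\chi)=\big(g,\;c_k\chi+g(c_k-1)\psi\big),\qquad S_k(g,\chi)=\big(0,\;s_k\chi+g\,s_k\psi\big).\tag{2.5}$$
We call a real scattering of type $S$ a *flip*, since it reverses the parity of the pair under $p\to-p$.

The colour weight of $C$ is $N$, for $8\to8$. The weights of $S$ are $N-4/N$ for $8\to8$, $2/N$ for $8\to1$ and $4C_F$ for $1\to8$. The two types do not interfere, since $f_{abc}d_{abd}=0$.

The virtual terms are $-\frac12$ times the square of the operator (2.4), summed over $a$. For an octet this square is $Nc_k^2+(N-2/N)s_k^2$, and for the gluon it is $N$. Together they act as $N-2S_k^2/N$. For a singlet the square is $4C_FS_k^2$.

Let $b$ be conjugate to $P$. The colour traced density matrices of the octet (gluon included) and of the singlet then obey
$$\begin{aligned}\partial_tD_8=-i[h,D_8]+\int_k\Big\{&N\big(e^{ib\cdot k}C_kD_8C_k^\dagger-D_8\big)+\tfrac1N\big(S_k^2D_8+D_8S_k^{\dagger2}\big)\\&+e^{ib\cdot k}S_k\big[(N-\tfrac4N)D_8+4C_FD_1\big]S_k^\dagger\Big\},\\ \partial_tD_1=-i[h,D_1]+\int_k\Big\{&\tfrac2Ne^{ib\cdot k}S_kD_8S_k^\dagger-2C_F\big(S_k^2D_1+D_1S_k^{\dagger2}\big)\Big\}.\end{aligned}\tag{2.6}$$
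At $t=0$ the state is the physical gluon $(1,0)$. For $N=3$ and $b=0$ the kernels agree with the four-quark cross sections of Ref. [8].

The projection onto the bound state supplies a factor $(2\pi)^3R_0^2/4\pi M$, so that
$$\tilde\sigma(b)\equiv\int d^2P\,e^{ib\cdot P}\frac{d\sigma}{d^2P}=\mathcal N\,D_1(p=p'=0;L),\qquad \mathcal N=\frac{\alpha_sR_0^2V}{2ML}.\tag{2.7}$$

### 2.2 Expansion in the number of centres

Iterating Eq. (2.6) gives a series over $n$ centres at $t_1<\dots<t_n$, with momenta $k_i$. Each term is a colour factor times a product $AA'^*$. The amplitudes $A$ and $A'$ are built from free propagation and one operator $1$, $C$, $S$ or $S^2$ per centre.

We split each amplitude according to the centre at which $\chi$ is created, and call that centre the *source*. By Eq. (2.5) a source produces one of the finite differences
$$(c_k-1)\psi,\qquad s_k\psi,\qquad s_k^2\psi.\tag{2.8}$$
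The later centres shift the momentum and add phases, with coefficients whose moduli sum to at most one. All momenta are bounded by $K=\sum_i|k_i|$. Two properties follow.

- Since $|\psi|\le1/m$, we have $|A|\le2n/m$. The positions give $L^n/n!$, and $\int_k1$ is finite. The series thus converges absolutely for any density, and any estimate that is polynomial in $n$ can be summed.
- The final state is even in $p$, and only flips change parity or produce a singlet. The number of flips is therefore odd for the $\eta_c$, and even and nonzero for the $J/\psi$ (cf. Refs. [3, 6]). We denote its minimum by $\nu=1$ and $\nu=2$, respectively.

We shall also need the solution for a pair created at a point. Set $g=0$ and $b=0$ in Eq. (2.6). Start from $D_c(p,p')=1$ for the colour $c=1$ or $8$, with the other component zero, and define
$$Y_c(t)=D_1(0,0;t),\qquad \overline Y_c=\frac1L\int_0^Ldt\,Y_c(t).\tag{2.9}$$
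These functions are *independent of $m$*, since the term $2m^2/E$ of $\varepsilon$ drops out of the commutator with $h$.

## 3 $\eta_c$ production

### 3.1 One and two gluon exchange

For an odd function $F$ we have $(s_kF)(0)=iF(k/2)$. A single flip thus gives $A=i\psi(k/2)$, and for $P\gg\Lambda$
$$\frac{d\sigma_1}{dP^2}=\frac{4\pi}{N^2}\,\frac{\alpha_s^3\rho VR_0^2}{M(M^2+P^2)^2P^2},\tag{3.1}$$
in agreement with Ref. [1].

If a scattering of type $C$ precedes the flip by a distance $\tau$, then up to a phase
$$A_{CS}=\big[\psi+e^{-i\varepsilon\tau}(c_{k_1}-1)\psi\big](k_2/2).\tag{3.2}$$
For $k_1\ll m$ this reduces to the single flip amplitude. For $k_1\gg m$ the term $c_{k_1}\psi$ vanishes. The bracket then becomes $(1-e^{-i\varepsilon\tau})\psi$, which is zero only at asymptotic energy. The large transfer strips the gluon of its quark cloud, and at finite energy the cloud grows back inside the target.

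### 3.2 Any number of exchanges

The results are the following.

- For $M\to\infty$ at fixed $X$, $w$ and $L$, uniformly in $b$,
$$\frac{\tilde\sigma(b)}{\sigma_1}=\frac{\tilde\sigma_1(b)}{\sigma_1}\int_0^1ds\,e^{-s\Gamma(b)}+O(\mathcal L/M^2),\qquad \Gamma(b)=NL\int_k(1-e^{ib\cdot k}).\tag{3.3}$$
- For $M\to\infty$ at fixed $E$, $w$ and $L$,
$$\frac{\sigma}{\sigma_1}=\overline Y_1+\frac{N^2-4}{2}\,\overline Y_8+O(1/\mathcal L).\tag{3.4}$$

To obtain Eq. (3.3), keep one flip, at $t=sL$, and replace $C$ by 1 and $S^2$ by 0. The earlier centres sum to the gluon broadening factor $e^{-s\Gamma}$, and the later ones have no effect. The remainder is bounded in Appendix A.1.

In Eq. (3.4) one flip creates a point-like singlet or octet, with weights in the ratio $2/N$ to $N-4/N$. The pair then evolves according to Eq. (2.9). The proof is in Appendix A.2.

## 4 $J/\psi$ production

### 4.1 Two and three gluon exchange

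Let two flips $k,k'$ act on an even function $F$. Between them the relative momentum is $\pm k'/2$, so the propagation gives only an overall phase. The amplitude is
$$T_{kk'}[F]=\tfrac12\Big[F\Big(\frac{k'-k}{2}\Big)-F\Big(\frac{k'+k}{2}\Big)\Big]\simeq-\tfrac12\,k\cdot k'\,\frac{dF}{dp^2}\Big|_{p=0},\tag{4.1}$$
where the last form holds for small momenta.

The lowest order amplitude is $T_{k_1k_2}[\psi]\simeq k_1\cdot k_2/2m^3$. The corresponding cross section $\sigma_2$ is exactly independent of the energy. To logarithmic accuracy
$$\sigma_2=16\pi^2\,\frac{N^2-4}{N^4}\,\frac{\alpha_s^5\rho^2VLR_0^2}{M^7}\,\mathcal L^2.\tag{4.2}$$
For $N=3$ the coefficient is $80\pi^2/81$. This is also what one finds by squaring the amplitude of Ref. [1]; the coefficient printed there is smaller by $2\pi$.

With three real scatterings there are two orderings. With $\tau=t_2-t_1$, and up to phases,
$$A_{CSS}=T_{k_2k_3}\big[\psi+e^{-i\varepsilon\tau}(c_{k_1}-1)\psi\big],\qquad A_{SCS}=\tfrac12\sum_\pm\big[e^{-i\varepsilon\tau}s_{k_1}\psi\big]\Big(\frac{k_3\pm k_2}{2}\Big).\tag{4.3}$$
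For $\tau=0$ and small momenta these are the $k_2\cdot k_3$ and $k_1\cdot k_3$ terms of Ref. [1].

### 4.2 Any number of exchanges

The two heavy mass limits now give different powers of $M$.

- For $M\to\infty$ at fixed $X$, $w$ and $L$, uniformly in $b$,
$$\frac{\tilde\sigma(b)}{\sigma_2}=\frac{\tilde\sigma_2(b)}{\sigma_2}\int_0^1ds\,2s\,e^{-s\Gamma(b)}+O(\mathcal L/M^2).\tag{4.4}$$
- For $M\to\infty$ at fixed $E$, $w$ and $L$, with $\kappa=P/m$,
$$\frac{m^4}{\mathcal N}\,d\sigma\;\to\;Nw_0L\,\overline Y_8\,\frac{d^2\kappa}{(4+\kappa^2)^2}.\tag{4.5}$$
The limit holds after integration with any bounded continuous function of $\kappa$. It is equivalent to Eq. (1.2).

Equation (4.4) is derived in the same way as Eq. (3.3). The weight $2s$ is the distribution of the later flip, at which the pair ceases to be coloured. Appendix A.1 bounds the remainder.

We now prove Eq. (4.5), setting $b=0$ and following $P$ as the sum of the real transfers. The spin triplet wave function satisfies
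$$|\psi(p)-\psi(p')|\le\frac1m\min\Big(1,\frac{K^2}{m^2}\Big)\qquad\text{for }|p|,|p'|\le K.$$
Since every source (2.8) is a combination of such differences,
$$|A|\le\frac nm\min\Big(1,\frac{K^2}{m^2}\Big).\tag{4.6}$$

Divide the momentum integrals into $n$ regions according to which transfer is the largest. Call it $k_j$ and put $k_j=m\kappa$. Then $K\le nm|\kappa|$, and
$$m^4\,w(k_j)\,d^2k_j\,|AA'^*|\le w_0\,n^2\min(1,n^4\kappa^4)\,\frac{d^2\kappa}{\kappa^4}.\tag{4.7}$$
The right side is independent of $m$ and integrates to $2\pi n^4w_0$. By dominated convergence we may take the limit term by term, at fixed $\kappa$ and fixed $k_i$ for $i\ne j$.

Consider $m$ times the source in this limit.

- A source at $i\neq j$ vanishes. Indeed $|\nabla\psi|\le1/m^2$, so $m$ times the source is at most $|k_i|/m$.
- A source at $j$ is evaluated at a momentum $p$ built from the later transfers, which stay fixed. Hence $m\,s_{k_j}\psi\to0$, while
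$$m\,(c_{k_j}-1)\psi(p)\to-\frac{\kappa^2}{4+\kappa^2}.\tag{4.8}$$
- A virtual centre $j$ acts in only one of $A$ and $A'$. The other amplitude has its source elsewhere, and vanishes.

Only one configuration survives: centre $j$ is a real scattering of type $C$, and it is the source in both amplitudes.

Before $j$ the projectile is a gluon. Its real and virtual scatterings cancel, since $P/m\to\kappa$ regardless of their momenta. At $j$ an octet pair is created whose wave function (4.8) does not depend on $p$. The phase $2m^2(L-t_j)/E$ is common to $A$ and $A'$ and cancels. The later centres therefore sum to $Y_8(L-t_j)$.

Multiplying by the rate $Nw_0\,d^2\kappa/\kappa^4$ and the square of Eq. (4.8), and integrating over $t_j$, we obtain Eq. (4.5).

The two flips required by charge conjugation are still present, inside $Y_8$. They now act on a pair that has expanded to $r^2\sim L/E$, so they cost no power of $1/M$.

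### 4.3 The conversion factor

At lowest order we use Eq. (4.1) with $F=\exp(-2ip^2u/E)$, where $u$ is the distance from the source to the first flip. This gives
$$Y_8(t)=\frac{2(N^2-4)}{N^2}\int_0^tdu\,(t-u)\int_{k_1}\int_{k_2}\sin^2\frac{u\,k_1\cdot k_2}{E}+O(\rho^3).\tag{4.9}$$
Thus $Y_8$ does not vanish for $N\geq3$. Both flips are hard in the sense of Ref. [1], since $\Lambda$ enters only through logarithms, but their scale is set by $E/L$. All orders can be summed in two limits.

*Harmonic approximation at large $N$*

When $\ln(E/L\Lambda^2)$ is large, it is standard [10] to keep only the second moment $\hat q=N\int_kk^2$, cut off at the inverse size of the pair. At large $N$, Eq. (2.6) then becomes
$$\begin{aligned}\partial_tD_8&=\frac{2i}{E}(\nabla_r^2-\nabla_{r'}^2)D_8-\frac{\hat q}{16}(r-r')^2D_8,\\ \partial_tD_1&=\frac{2i}{E}(\nabla_r^2-\nabla_{r'}^2)D_1-\frac{\hat q}{8}(r^2+r'^2)D_1+\frac{\hat q}{4N^2}\,r\cdot r'\,D_8.\end{aligned}\tag{4.10}$$
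Without the kinetic terms this is the system solved in Ref. [4]. With them it remains Gaussian, as for open parton pairs [11].

An octet created at a point evolves over a distance $u$ into
$$D_8=\Big(\frac{E}{8\pi u}\Big)^2\exp\Big[\frac{iE}{8u}(r^2-r'^2)-\frac{\hat qu}{48}(r-r')^2\Big].$$
A singlet of size $r$ reaches $p=0$ after a distance $s$ with the amplitude
$$\phi(r,s)=\frac{\exp[-\frac i8E\Omega\,r^2\tan\Omega s]}{\cos\Omega s},\qquad\Omega^2=-\frac{i\hat q}{E}.$$
Both expressions are verified by substitution.

It follows that $Y_1=|\phi(0,t)|^2$. To find $Y_8$ we integrate the last term of Eq. (4.10) against $\phi(r,t-u)\phi^*(r',t-u)$, using
$$\int d^2r\,d^2r'\;r\cdot r'\,e^{-\alpha r^2-\alpha^*r'^2+2\beta r\cdot r'}=\frac{\pi^2\beta}{(|\alpha|^2-\beta^2)^2}.$$
Here $\beta=\hat qu/48$ and $\alpha=\beta+iE(\theta-1)/8u$, with $\theta=\Omega u\tan\Omega(t-u)$. We obtain
$$Y_1(t)=\frac1{|\cos\Omega t|^2},\qquad Y_8(t)=\frac1{3N^2}\int_0^t\frac{|\Omega|^4u^3\,du}{|\cos\Omega(t-u)|^2\,\Delta^2},\tag{4.11}$$
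where $\Delta=|1-\theta|^2-\frac13|\Omega|^2u^2\,\mathrm{Im}\,\theta$.

These functions depend only on $\xi=\hat qt^2/E$. For small $\xi$ we have $Y_8\simeq\xi^2/12N^2$. This agrees with Eq. (4.9), which in the harmonic approximation gives $(N^2-4)\xi^2/12N^4$.

For the opposite limit, differentiate $1/(|\cos\Omega(t-u)|^2\Delta)$ with respect to $u$ and integrate back from $0$ to $t$. The real and imaginary parts of $\theta$ are both non-positive, and the result is
$$N^2Y_8=1-Y_1-\int_0^t\frac{|\Omega|^2u\,|\mathrm{Im}\,\theta|\;du}{|\cos\Omega(t-u)|^2\Delta^2}.\tag{4.12}$$
Hence $Y_8<1/N^2$.

Since $\Delta\ge1+\frac13|\Omega|^2u^2|\mathrm{Im}\,\theta|$, the integrand in Eq. (4.12) is at most $3/(4u|\cos\Omega(t-u)|^2)$. The region $u>t/2$ thus contributes $O(\xi^{-1/2})$. The region $u<t/2$ is exponentially small, as is $Y_1$. We conclude that $Y_8\to1/N^2$ for $\xi\to\infty$.

*Rapid expansion at finite $N$*

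Let $t/E\to\infty$ at fixed $\lambda=t\int_k1$. By the Riemann–Lebesgue lemma, a term of the series then vanishes unless $p^2=p'^2$ in every interval between centres.

Follow the momenta backwards from $p=p'=0$. For generic $k_i$ only two classes remain, $p'=+p$ throughout and $p'=-p$ throughout, as in the theory of weak localization. In these classes
$$c_kDc_k\to\tfrac12D,\qquad s_kDs_k\to\pm\tfrac12D,\qquad s_k^2\to\tfrac12.$$
Terms without real scatterings belong to both classes, but do not contribute to $Y_8$.

The vector $(D_1,D_8)$ thus evolves in $\lambda$ with the matrices
$$\begin{pmatrix}-2C_F&1/N\\2C_F&-1/N\end{pmatrix},\qquad\begin{pmatrix}-2C_F&-1/N\\-2C_F&-N+3/N\end{pmatrix}.$$
Their eigenvalues are $0,-N$ and $-N+2/N\pm1$. Adding the two contributions gives
$$Y_8=\frac{1-e^{-N\lambda}}{N^2}-\frac{\sinh\lambda}{N}\,e^{-(N-2/N)\lambda}.\tag{4.13}$$
This vanishes for $N=2$, where there is no $d_{abc}$. It starts as $(N^2-4)\lambda^2/2N^2$, as Eq. (4.9) requires. For $N\ge3$ it tends to $1/N^2$.

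The limit is a formal one, since the pair grows beyond the size $1/\Lambda$. It shows that the saturation value found above is not special to large $N$.

## 5 Cross sections and $p_\perp$-broadening

We use the scale $Q^2=\pi Nw_0L=2\pi\alpha_s^2\rho L$.

### 5.1 Cross sections

At fixed $X$, Eqs. (3.3) and (4.4) show that soft scatterings leave the total cross sections unchanged. To logarithmic accuracy their ratio is
$$\frac{\sigma_{J/\psi}}{\sigma_1}=\frac{2(N^2-4)}{N^2}\,\frac{Q^2\mathcal L}{M^2}.\tag{5.1}$$
At fixed $L/E$, Eqs. (1.2) and (3.1) give instead
$$\frac{d\sigma_{J/\psi}}{dP^2}=N^2\overline Y_8\,\frac{P^2}{M^2}\,\frac{d\sigma_1}{dP^2},\qquad\frac{\sigma_{J/\psi}}{\sigma_1}=\frac{N^2\overline Y_8}{\mathcal L}.\tag{5.2}$$
The power suppression has been replaced by a logarithm.

The $\eta_c$ is also modified at leading twist. Inserting Eq. (4.11) into Eq. (3.4), we find that $\sigma_{\eta_c}/\sigma_1$ tends to $1/2$ for large $\hat qL^2/E$.

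### 5.2 $p_\perp$-broadening

Restrict the spectrum to $P<P_{\max}$, with $P_{\max}\gg M$. Let $\Delta P^2$ be the term of $\langle P^2\rangle$ linear in the density. At fixed $X$, and to leading logarithmic accuracy,
$$\Delta P^2=Q^2\Big[\frac{\nu}{\nu+1}\ln\frac{M^2}{\Lambda^2}+f_\nu(X)\ln\frac{P_{\max}^2}{M^2}\Big],\tag{5.3}$$
where $\nu=1$ for the $\eta_c$, $\nu=2$ for the $J/\psi$, and
$$f_1=1-\frac{2(1-\cos X)}{X^2},\qquad f_2=\frac{X^2}{30}+\frac23-\frac{4(3+\cos X)}{X^2}+\frac{16\sin X}{X^3}.\tag{5.4}$$
The first term of Eq. (5.3) is the result of Ref. [1].

To derive Eq. (5.3) we count logarithms. The lowest order cross section contains $\nu$ of them, so a leading term with $\nu+1$ centres must contain $\nu+1$.

The squared amplitudes are even in each $k_i$, and $P^2$ may be replaced by $\sum_ik_i^2$. A flip loses its logarithm when weighted by $k_i^2$. The weight must therefore go with a real scattering of type $C$. The change in normalization, of relative order $Q^2\mathcal L/M^2$, multiplies $\langle P^2\rangle\sim M^2/\mathcal L$ and gives no logarithm.

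The weighted integral $\int d^2k/k^2$ is logarithmic in two regions. For $\Lambda\ll k\ll M$ we have $C\to1$. The scattering may occur anywhere before the last flip, whose mean position is $\nu L/(\nu+1)$. This gives the first term.

For $k\gg M$ the amplitude $A_{SCS}$ vanishes. In $A_{CS}$ and $A_{CSS}$ the function $\psi$ is replaced by $(1-e^{-i\varepsilon\tau})\psi$. Put $y=\tau/\ell_c$, so that $\varepsilon\tau=y(1+p^2/m^2)$. For flips with momenta well below $M$, Eqs. (3.2) and (4.1) show that the lowest order amplitudes are multiplied by
$$1-e^{-iy}\quad(\eta_c),\qquad1-(1+iy)e^{-iy}\quad(J/\psi).\tag{5.5}$$
We square these factors and integrate over the positions at fixed $\tau=sL$:
$$\begin{aligned}f_1&=\int_0^1ds\,(1-s)\,(2-2\cos y),\\ f_2&=\int_0^1ds\,(1-s)^2\,(2+y^2-2\cos y-2y\sin y),\end{aligned}\qquad y=Xs.\tag{5.6}$$
These integrals give Eq. (5.4). Equivalently, the spectrum has the tail
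$$\frac1{\sigma_\nu}\frac{d\sigma}{dP^2}\simeq\frac{Q^2f_\nu(X)}{P^4}\qquad(P\gg M).\tag{5.7}$$

For small $X$ we have $f_1\simeq X^2/12$ and $f_2\simeq X^4/420$, so the result of Ref. [1] is recovered at asymptotic energy. For large $X$, $f_1\to1$ while $f_2\simeq M^4L^2/120E^2$.

The last form provides a check of Eq. (1.2). In a dilute target $\overline Y_8=(N^2-4)\xi^2/60N^4$, with $\xi=\hat qL^2/E=2XQ^2\mathcal L/M^2$. Dividing Eq. (1.2) by Eq. (4.2) gives $Q^2X^2/30P^4$ at large $P$, in agreement with Eq. (5.7).

## 6 Discussion

The twist of radiationless $J/\psi$ production depends on the coherence length. The counting of Ref. [1] holds to all orders at any fixed $X$, which confirms the suggestion made there as far as the leading power spectrum is concerned. It does not hold uniformly in $X$, and the broadening is already modified at $X$ of order one.

For $X\gg1$ the target supplies a calculable analogue of the $^3S_1$ colour octet matrix element [13]. In the two limits we solved, it interpolates between zero and the statistical fraction $1/N^2$ of the colour evaporation model [14]. Colour equilibration of a frozen dipole is well known [6], and rescattering of a produced pair has been modelled before [15]. Equation (1.2) derives the normalization, the spectrum and the mass dependence from the scattering amplitudes.

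Two common approximations hide this contribution. If the size of the pair is frozen, then $Y_8=0$, because $s_k$ annihilates a point-like pair. If the dipole cross section is taken to be quadratic in $r$, the source is lost, because the square of Eq. (4.8) begins at order $k^4$.

Our results have the following limitations.

- Sending $v\to0$ first requires the pair to stay smaller than the bound state. For the leading twist term this restricts us to $1\ll X\ll1/v^2$, and to $\hat qL^3/E^2$ below the squared radius.
- We neglect gluon radiation, and double colour exchange with a single centre [7].
- At finite $N$ and general $L/E$, the factor $Y_8$ is given by a convergent series, which we have not summed.

In real nuclei the effect on the yield should be small. The ratio of Eq. (1.2) to Eq. (4.2) is $X^2Q^2/30M^2$ in a dilute target. For the $\Upsilon$ at $X=9$, with $Q^2=0.2$ GeV$^2$, this is below one per cent.

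The broadening is more sensitive: $f_2(1)\approx0.002$ and $f_2(9)\approx3.3$, to be compared with the coefficient $2/3$ of the first logarithm. Fixed target data do not reach $P\gg M$, however, and the formation length of the $\Upsilon$ is comparable to the nuclear size. We therefore do not claim to explain the measured difference between the $J/\psi$ and the $\Upsilon$. A comparison with data would require adding the binding potential to $h$ in Eq. (2.6).

## Appendix A: Bounds on the multiple scattering series

Below, $c$ denotes constants that are independent of $m$ and at most polynomial in $n$. By Section 2.2 the estimates can be summed over $n$.

### A.1 Fixed $X$

Call a centre *active* if it is a flip, or if it carries $S^2$ or $C-1$. At a flip both $A$ and $A'$ are odd in $k_i$. In the other two cases one of them is even in $k_i$ and zero at $k_i=0$. The product $AA'^*$ thus vanishes to second order in the momentum of each active centre.

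Write $C=1+(C-1)$ successively at each centre. The difference between the exact series and the factorized form in Eq. (3.3) or (4.4) becomes a sum of terms with at least $\nu+1$ active centres. In each term select $\nu$ flips and one further active centre.

We apply Taylor's theorem in the selected momenta. A derivative costs a factor $c/m$ when it acts on $\psi$. Since $L/E=X/2m^2$, it costs $c(m+K)/m^2$ when it acts on the phases. There are three regions.

1. *All $|k_i|\le m$.* Then $|AA'^*|\le(c/m^2)\prod k_i^2/m^2$, with the product over the selected centres. The integral is $O(\mathcal L^{\nu+1}/m^{2\nu+4})$.

2. *Exactly one $|k_j|>m$.* Expand in $\nu$ selected momenta other than $k_j$. Whenever $k_j$ enters a phase it also enters the argument of $\psi$, which then supplies a factor $c(m/|k_j|)^\nu$. The $2\nu$ derivatives are shared between the two amplitudes as $\nu+\nu$ or as $(\nu+1)+(\nu-1)$. The net growth is thus at most $|k_j|/m$, whose integral with $w$ over $|k_j|>m$ is $O(1/m^2)$. The contribution is $O(\mathcal L^\nu/m^{2\nu+4})$.

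3. *At least two momenta above $m$.* Let $k_j$ be the largest and $k_l$ the next largest. For $\nu=1$, the bound $|AA'^*|\le c/m^2$ and the two integrals give $O(1/m^6)$. For $\nu=2$ there is a selected centre $i\ne j,l$, so that
$$|AA'^*|\le\frac c{m^2}\min\Big(1,\frac{k_i^2k_j^2}{m^4}\Big).$$
The integral of the minimum over $k_i$ and $k_j$ is $O(\mathcal L^2/m^4)$. The integral over $k_l$ is $O(1/m^2)$. The contribution is $O(\mathcal L^2/m^8)$.

The lowest order term $\sigma_\nu/\mathcal N$ is of order $\mathcal L^\nu/m^{2\nu+2}$. The relative remainder is therefore $O(\mathcal L/m^2)$. The bounds do not involve $b$, which proves Eqs. (3.3) and (4.4).

### A.2 The $\eta_c$ at fixed $L/E$

The spin singlet wave function obeys $|\nabla^l\psi|\le c/m^{l+1}$ for $l=0,1,2$. Every source is thus bounded by $c\min(|k|/m^2,1/m)$. We classify the terms by the sources of $A$ and $A'$.

- If the sources are at different centres, the product is at most $c|k_i||k_{i'}|/m^4$. Since $\int_k|k|$ is finite, the contribution is $O(1/m^4)$.
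- If both are at the same centre of type $C$, each is a second difference, bounded by $c\min(k^2/m^3,1/m)$. The contribution is again $O(1/m^4)$.
- If both are at the same flip, we use
$$|s_k\psi(p)-s_k\psi(0)|\le c\,\frac{|p|}{m}\min\Big(\frac{|k|}{m^2},\frac1m\Big).$$
Replacing each source by its value at $p=0$ then changes the result by $O(\mathcal L/m^5)$.

After this replacement the pair is point-like, and the later centres sum to $Y_1$ or $Y_8$. The earlier centres cancel between real and virtual terms. Hence
$$\frac{\sigma}{\mathcal N}=L\int_k|\psi(k/2)|^2\,\Big[\frac2N\,\overline Y_1+\Big(N-\frac4N\Big)\overline Y_8\Big]+O(1/m^4).$$
Dividing by $\sigma_1/\mathcal N=(2L/N)\int_k|\psi(k/2)|^2$, which is of order $\mathcal L/m^4$, gives Eq. (3.4).
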